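\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amssymb,amsfonts,amsthm}
\usepackage{times}
\usepackage{esint}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}

\title[A short proof of the stability inequality for the Kuran gap]{The Kuran gap and the inscribed sphere:\\ a short proof of the Cupini--Lanconelli inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $D\subseteq\mathbb R^n$ be a bounded open set whose boundary has finite area, and let $B$ be the largest ball in $D$ with a given center. The Kuran gap of $\partial D$ measures the failure of the surface mean value formula on a family of Poisson kernels. Cupini and Lanconelli proved that it is at least $1-|\partial B|/|\partial D|$. We give a one-page proof, which compares the kernel on $\partial D$ with the kernel on $\partial B$. The only integral to be evaluated is given by the Gauss mean value theorem. The Dini condition of the original proof is not used: a tangent plane and upper density at most one, at a single contact point, are enough. The same comparison yields an exact formula for the gap.
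\end{abstract}

\maketitle

\subsection*{Basic notation}
Throughout the paper $n\ge2$, and

\smallskip
$B(x,s)$ := the open ball of $\mathbb R^n$ with center $x$ and radius $s$,

$\sigma$ := the $(n-1)$-dimensional Hausdorff measure, and $|A|:=\sigma(A)$,

$\fint_A f\,d\sigma$ := $|A|^{-1}\int_A f\,d\sigma$,

$\omega_{n-1}$ := the volume of the unit ball of $\mathbb R^{n-1}$.

\smallskip\noindent
The letter $D$ always denotes a bounded open subset of $\mathbb R^n$ with $|\partial D|<\infty$, and $x_0$ is a point of $D$. We put
\[
r:=\operatorname{dist}(x_0,\partial D),\qquad B:=B(x_0,r).
\]
The radial projection onto $\partial B$ is $1$-Lipschitz outside $B$ and maps $\partial D$ onto $\partial B$. Hence $|\partial D|\ge|\partial B|$.

\section{Introduction and main results}

\subsection{Earlier results}
Kuran \cite{Kuran} showed in 1972 that the solid mean value formula for harmonic functions holds only on balls. A quantitative form of his theorem was obtained in \cite{CFLZ}.

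Surface averages behave differently. One says that $\partial D$ is a \emph{harmonic pseudosphere centered at $x_0$} when
\[
u(x_0)=\fint_{\partial D}u\,d\sigma
\]
for all $u\in C(\overline D)$ harmonic in $D$. Non-spherical examples were constructed by Keldysch and Lavrentieff \cite{KL} in the plane, and by Lewis and Vogel \cite{LV91} in all dimensions. Such examples are ruled out by global regularity, for instance by either of the following assumptions:
\begin{itemize}
\item[(i)] $\partial D$ is of class $C^1$ (Fichera \cite{Fichera});
\item[(ii)] $D$ is regular for the Dirichlet problem, and $|\partial D\cap B(x,s)|\le Cs^{n-1}$ for all $x\in\partial D$ and $0<s<1$ (Lewis and Vogel \cite{LV02}).
\end{itemize}
Preiss and Toro \cite{PT} proved that the second result is stable. Cupini and Lanconelli \cite{CL} then found a stability inequality which needs regularity near only one boundary point. That inequality is the subject of this note.

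\subsection{The Kuran gap and the stability inequality}
We recall the definitions of \cite{CL}. They are given for $x_0=0$ and extended to any $x_0$ by translation.

\medbreak
$\bullet$ {\sc Kuran functions.} For $\alpha\neq0$ and $x\neq\alpha$ let
\[
h_\alpha(x):=|\alpha|^{n-2}\,\frac{|x|^2-|\alpha|^2}{|x-\alpha|^n},\qquad k_\alpha:=1+h_\alpha .
\]
The function $h_\alpha$ is a multiple of the Poisson kernel of $B(0,|\alpha|)$, so it is harmonic away from $\alpha$. Since $h_\alpha(0)=-1$, the Gauss mean value theorem gives
\begin{equation}\label{e:gauss}
\int_{\partial B}h_\alpha\,d\sigma=-|\partial B|\qquad\text{if }|\alpha|>r.
\end{equation}

\medbreak
$\bullet$ {\sc Regular touching points.} The set $T(\partial D,0)$ consists of the points $z\in\partial D\cap\partial B$ at which $D$ is \emph{Lyapunov--Dini}. This means that, near $z$, $\partial D$ is a $C^1$ hypersurface with an outward normal $\nu$ satisfying $|\nu(x)-\nu(z)|\le\eta(|x-z|)$. Here $\eta$ is continuous and increasing, and $\eta(s)/s$ is monotone and integrable near $0$.

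\medbreak
$\bullet$ {\sc The Kuran gap.} With the convention $\inf\emptyset=+\infty$,
\[
\mathcal K(\partial D,0):=\inf_{z\in T(\partial D,0)}L(z),\qquad
L(z):=\liminf_{\substack{t\searrow1\\ tz\notin\overline D}}\left|\fint_{\partial D}k_{tz}\,d\sigma\right|.
\]

\medbreak
The main result of \cite{CL} (Theorem 1.4 there) reads as follows.

\begin{theorem}[Cupini and Lanconelli]\label{t:main}
For every bounded open set $D\subseteq\mathbb R^n$ with $|\partial D|<\infty$ and every $x_0\in D$,
\begin{equation}\label{e:main}
\mathcal K(\partial D,x_0)\ge\frac{|\partial D|-|\partial B|}{|\partial D|}.
\end{equation}
\end{theorem}

\subsection{The known proofs and the present one}
The proof in \cite{CL} has ten steps. It writes $\partial D$ as a graph near $z$, passes to polar coordinates, rescales by the distance of the pole from $z$, and splits the resulting integral into three parts. The principal part is computed by dominated convergence and Euler's Beta function. The other two are error terms, and one of them is controlled by the Dini condition.

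The closest later work is by Buffoni, Cupini and Lanconelli \cite{BCL}. They bound the larger quantity $\sup_{\alpha\notin\overline D}|\fint_{\partial D}k_\alpha\,d\sigma|$ from below in terms of a \emph{spherical flatness index}, itself a limit of singular integrals. They then show that the index is at most $1$ at \emph{Lipschitz flat} touching points, which removes the Dini condition. This second part again goes through polar coordinates, rescaling and a splitting of the integral.

Our proof replaces this asymptotic analysis by a comparison. On $\partial B$ the function $-h_{tz}$ is a decreasing function of $|x-z|$. On $\partial D$, near $z$, it is bounded above by the same function, up to a factor close to $1$. It is therefore enough to compare the areas of $\partial D$ and $\partial B$ in balls centered at $z$, and to use \eqref{e:gauss}.

The test functions are Kuran's. Sending the pole to a touching point, and discarding the distant part of $\partial D$ by its sign, are ideas of \cite{CL}. Formula \eqref{e:gauss} is also used in \cite{BCL}, to compute the index of a sphere. Estimating a radially decreasing kernel through the measures of concentric balls is a classical device, familiar from Fatou's theorem; see \cite[Chapter III, \S2]{Stein}. What we add is the direct comparison with the inscribed sphere.

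\subsection{Weaker assumptions and an exact formula}
Let $x_0=0$ and $z\in\partial D\cap\partial B$, and set
\[
\theta(s):=\frac{|\partial D\cap B(z,s)|}{|\partial B\cap B(z,s)|}.
\]
The proof uses only two properties of $z$:
\begin{itemize}
\item[(H1)] $|x|^2-r^2=o(|x-z|)$ as $x\to z$, $x\in\partial D$;
\item[(H2)] $\limsup_{s\to0}\theta(s)\le1$.
\end{itemize}
They say that $\partial D$ is tangent to $\partial B$ at $z$, and has upper density at most one there. Near $z$ the boundary need not be a graph. Keeping track of what the proof discards, one obtains the following statement. Note that $h_z\ge0$ on $\partial D\setminus\{z\}$.

\begin{theorem}\label{t:exact}
If $z\in\partial D\cap\partial B$ satisfies {\rm(H1)} and {\rm(H2)}, then
\begin{equation}\label{e:exact}
\liminf_{t\searrow1}\fint_{\partial D}k_{tz}\,d\sigma\ge\frac{|\partial D|-|\partial B|}{|\partial D|}+\fint_{\partial D}h_z\,d\sigma,
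\end{equation}
where the last term may be $+\infty$. If moreover $\theta(s)\to1$ as $s\to0$, then the lower limit is a limit and equality holds.
\end{theorem}

\begin{corollary}\label{c:formula}
If $0\in D$, then
\[
\mathcal K(\partial D,0)=\frac{|\partial D|-|\partial B|}{|\partial D|}+\inf_{z\in T(\partial D,0)}\fint_{\partial D}h_z\,d\sigma .
\]
Equality holds in \eqref{e:main} if and only if $D=B$.
\end{corollary}

\begin{corollary}\label{c:rigid}
Let $\partial D$ be a harmonic pseudosphere centered at $0$. Suppose that some $z\in\partial D\cap\partial B$ satisfies {\rm(H1)} and {\rm(H2)}, and that $tz\notin\overline D$ for all $t>1$ close to $1$. Then $D=B$.
\end{corollary}

Corollary \ref{c:rigid} contains the rigidity theorems for Lyapunov--Dini points in \cite{CL} and for Lipschitz flat points in \cite{BCL}.

\medbreak
Section \ref{s:proof} contains the whole proof of Theorem \ref{t:main} and does not depend on what follows it. Theorem \ref{t:exact} and its corollaries are proved in Section \ref{s:exact}. The Appendix checks our assumptions at Lipschitz flat points and explains the role of the Dini condition.

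\section{Proof of Theorem \ref{t:main}}\label{s:proof}

If $T(\partial D,x_0)=\emptyset$ there is nothing to prove. Since $h_{\lambda\alpha}(\lambda x)=h_\alpha(x)$ for $\lambda>0$, we may take $x_0=0$ and $r=1$, so that $|x|\ge1$ on $\partial D$. Fix $z\in T(\partial D,0)$. As $k_{tz}=1+h_{tz}$, it suffices to show that
\begin{equation}\label{e:goal}
\liminf_{t\searrow1}\int_{\partial D}h_{tz}\,d\sigma\ge-|\partial B|.
\end{equation}

\medbreak
{\bf STEP 1. The boundary near $z$.}

The restriction of $|x|^2$ to $\partial D$ has a minimum at $z$, so its differential vanishes there. This is (H1). Next, any $C^1$ hypersurface $M\ni z$ satisfies $|M\cap B(z,s)|\sim\omega_{n-1}s^{n-1}$ as $s\to0$. Indeed, $M$ is locally a graph over its tangent plane, the area element tends to $1$ at $z$, and the projection of $M\cap B(z,s)$ lies between the discs of radii $(1-o(1))s$ and $s$. Applying this to $\partial D$ and $\partial B$ gives $\theta(s)\to1$, hence (H2).

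Fix $0<\delta<1$. By (H1) and (H2), for every small $R>0$ the set $S:=\partial D\cap B(z,R)$ satisfies
\begin{align}
|x|^2-1&\le2\delta\,|x-z| &&\text{for all }x\in S,\label{e:tangent}\\
|S\cap B(z,s)|&\le(1+\delta)\,|\partial B\cap B(z,s)| &&\text{for all }s>0.\label{e:area}
\end{align}
(In \eqref{e:area}, the case $s>R$ follows from the case $s=R$.)

\medbreak
{\bf STEP 2. Comparison of the kernels.}

Let $t>1$. Expanding the squares gives Stewart's identity
\begin{equation}\label{e:stewart}
|x-tz|^2=(t-1)^2+t|x-z|^2-(t-1)(|x|^2-1).
\end{equation}
On $\partial B$ the last term vanishes. Thus
\[
-h_{tz}(x)=g_t(x):=\frac{t^{n-2}(t^2-1)}{\big((t-1)^2+t|x-z|^2\big)^{n/2}}\qquad\text{for }x\in\partial B.
\]
We use this formula to define $g_t$ on all of $\mathbb R^n$. On $S$, by \eqref{e:tangent} and $2ab\le a^2+tb^2$,
\[
(t-1)(|x|^2-1)\le\delta\big((t-1)^2+t|x-z|^2\big).
\]
Together with \eqref{e:stewart} and $|x|\ge1$, this yields
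\begin{equation}\label{e:kernel}
-h_{tz}(x)\le\frac{t^{n-2}(t^2-1)}{|x-tz|^n}\le(1-\delta)^{-n/2}g_t(x)\qquad\text{for }x\in S.
\end{equation}

\medbreak
{\bf STEP 3. Integration.}

The function $g_t$ is positive, and for $\lambda>0$ the set $\{g_t>\lambda\}$ is either empty or a ball centered at $z$. So \eqref{e:area} and \eqref{e:gauss} give
\[
\int_Sg_t\,d\sigma=\int_0^\infty|S\cap\{g_t>\lambda\}|\,d\lambda\le(1+\delta)\int_{\partial B}g_t\,d\sigma=(1+\delta)|\partial B|.
\]
The compact set $\partial D\setminus S$ has finite measure and does not contain $z$. On it, $h_{tz}\to h_z$ uniformly as $t\searrow1$. By \eqref{e:kernel}, we obtain
\begin{equation}\label{e:final}
\liminf_{t\searrow1}\int_{\partial D}h_{tz}\,d\sigma\ge\int_{\partial D\setminus S}h_z\,d\sigma-\frac{1+\delta}{(1-\delta)^{n/2}}\,|\partial B|.
\end{equation}
Since $h_z\ge0$ on $\partial D\setminus S$, we may drop its integral. Letting $\delta\to0$ proves \eqref{e:goal}. \qed

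\section{Proof of Theorem \ref{t:exact} and of its corollaries}\label{s:exact}

We keep the normalization and the notation of Section \ref{s:proof}.

\begin{proof}[Proof of Theorem \ref{t:exact}]
Inequality \eqref{e:final} was derived from (H1) and (H2) alone, for every small $R$. Its integrals make sense for $t$ close to $1$, because (H1) implies $tz\notin\partial D$. Let $R\to0$, using monotone convergence, and then $\delta\to0$. This gives \eqref{e:exact}.

Suppose now that $\theta(s)\to1$. Choose $R$ so that, in addition, $\theta(s)\ge1-\delta$ for $s\le R$. By Step 2, for $x\in S$ we have
\[
(1-\delta)|x-z|^2\le|x-tz|^2\le(t-1)^2+t|x-z|^2 .
\]
Hence, on $S\setminus\{z\}$,
\[
h_{tz}=\frac{t^{n-2}(|x|^2-1)}{|x-tz|^n}-\frac{t^{n-2}(t^2-1)}{|x-tz|^n}\le\frac{t^{n-2}}{(1-\delta)^{n/2}}\,h_z-g_t .
\]
The level set argument of Step 3, with the inequality reversed, shows that
\[
\int_Sg_t\,d\sigma\ge(1-\delta)\int_{\partial B\cap B(z,R)}g_t\,d\sigma .
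\]
The last integral tends to $|\partial B|$ as $t\searrow1$, by \eqref{e:gauss} and because $g_t\to0$ uniformly outside $B(z,R)$. Treating $\partial D\setminus S$ as before, we find
\[
\limsup_{t\searrow1}\int_{\partial D}h_{tz}\,d\sigma\le(1-\delta)^{-n/2}\int_{\partial D}h_z\,d\sigma-(1-\delta)|\partial B|.
\]
It remains to let $\delta\to0$.
\end{proof}

\begin{proof}[Proof of Corollaries \ref{c:formula} and \ref{c:rigid}]
For every $z\in\partial D\cap\partial B$,
\begin{equation}\label{e:m}
\int_{\partial D}h_z\,d\sigma\ge m:=\int_{\partial D}\frac{|x|^2-1}{(|x|+1)^n}\,d\sigma .
\end{equation}
We claim that $m>0$ if $D\ne B$. In that case the open set $D$ contains a ball disjoint from $\overline B$, and each ray from the origin through this ball meets $\partial D\setminus\overline B$. The radial projection of $\partial D\setminus\overline B$ thus contains a spherical cap. So $|\partial D\setminus\overline B|>0$, and the claim follows.

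If $z\in T(\partial D,0)$, then (H1) holds and $\theta(s)\to1$, by Step 1. Moreover $z$ is the outward normal at $z$, so $tz\notin\overline D$ for $t>1$ close to $1$. By Theorem \ref{t:exact}, $L(z)$ equals the right-hand side of \eqref{e:exact}, which is nonnegative. This proves the formula in Corollary \ref{c:formula}. By \eqref{e:m}, inequality \eqref{e:main} is strict when $D\neq B$. When $D=B$, both of its sides vanish.

Under the assumptions of Corollary \ref{c:rigid}, $\fint_{\partial D}k_{tz}\,d\sigma=k_{tz}(0)=0$ for $t>1$ close to $1$. Then \eqref{e:exact} and \eqref{e:m} force $m=0$, that is, $D=B$.
\end{proof}

\section{Appendix}

We again take $x_0=0$, $r=1$ and $z\in\partial D\cap\partial B$.

\subsection{Lipschitz flat points}
In \cite{BCL}, $\partial D$ is called Lipschitz flat at $z=(z',z_n)$ if, near $z$, $D$ is the subgraph of a differentiable Lipschitz function $\psi$ such that $\nabla\psi(z'+s\xi)\to\nabla\psi(z')$ as $s\to0$, for almost every $\xi\in\mathbb R^{n-1}$.

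Put $G(y):=(y,\psi(y))$. The function $|G|^2$ is differentiable and has a minimum at $z'$, and $|y-z'|\le|G(y)-z|$. This gives (H1). It also shows that $z$ is normal to the graph at $z$. This normal points upward because $B\subseteq D$, so $tz\notin\overline D$ for $t>1$ close to $1$. Finally, by bounded convergence,
\begin{align*}
\frac{|\partial D\cap B(z,s)|}{s^{n-1}}&=\int_{\{\xi\,:\,|G(z'+s\xi)-z|<s\}}\sqrt{1+|\nabla\psi(z'+s\xi)|^2}\,d\xi\\
&\longrightarrow\int_{\{\xi\,:\,|DG(z')\xi|<1\}}\sqrt{1+|\nabla\psi(z')|^2}\,d\xi=\omega_{n-1}
\end{align*}
as $s\to0$. Hence $\theta(s)\to1$, and both Theorem \ref{t:exact} and Corollary \ref{c:rigid} apply.

\subsection{The role of the Dini condition}
The Dini condition makes the last term in \eqref{e:exact} finite. Let $z\in T(\partial D,0)$. After a rotation, $z=(0,1)\in\mathbb R^{n-1}\times\mathbb R$, and $\partial D$ is locally the graph of a function $\Phi$ with $\Phi(0)=1$ and $|\nabla\Phi(y)|\le2\eta(2|y|)$. Then $|\Phi(y)-1|\le2|y|\,\eta(2|y|)$, so that for small $y\ne0$
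\[
h_z(y,\Phi(y))\le\frac{|y|^2+\Phi(y)^2-1}{|y|^n}\le C\,\frac{|y|+\eta(2|y|)}{|y|^{n-1}} .
\]
The right-hand side is integrable near the origin of $\mathbb R^{n-1}$. This recovers the finiteness of $L(z)$, proved in \cite[Section 3]{CL}. The term in question has the favorable sign for a lower bound, which is why Section \ref{s:proof} never has to estimate it.

\end{document}
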